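\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[nameinlink,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}

\title{A Uniqueness Theorem for Topological Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B40; Secondary 37B10, 37A35, 43A07}

\begin{document}

\begin{abstract}
An invariant of compact dynamical systems that is monotone, additive under products, continuous under inverse limits, compatible with excision, and normalized on the full shift either equals topological entropy or vanishes on binary subshifts of almost full entropy. Together with the Glasner--Weiss property, these rules characterize topological entropy, both for continuous maps and for actions of every countably infinite amenable group.
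\end{abstract}

\maketitle

Topological entropy \cite{AKM} obeys a short list of formal rules. We prove that the rules determine it.

Entropy does not increase on passing to subsystems or factors, it adds over products, and it is continuous under inverse limits. It also satisfies excision: the entropy of a system is the larger of the entropy of a subsystem and the entropy left when that subsystem is collapsed to a point. We show that a normalized invariant with these properties is topological entropy as soon as it vanishes on no system of positive entropy. That proviso follows from one more classical rule, due to Glasner and Weiss \cite{GW}: the value zero passes from a system to its space of probability measures. Neither this rule nor excision can be omitted.

The problem of defining dynamical entropy by axioms goes back to Rokhlin \cite{Rokhlin}, who considered measure-preserving transformations. For topological entropy, Stoyanov \cite{Stoyanov} proves a uniqueness theorem for endomorphisms of compact groups (see the survey \cite{DGB}), and Alsed\`a, Kolyada, Llibre, and Snoha \cite{AKLS} prove one for interval maps. Delvenne \cite{Delvenne} characterizes entropy in category-theoretic terms, as a distinguished functor to the nonnegative reals. Our theorem needs no algebraic or one-dimensional structure, prescribes the value of a single system, and holds for exactly those countably infinite groups that are amenable. We know of no earlier result of this scope. The proof compares two systems after multiplying both by a common background system, cancels the background, and removes a bounded error by taking powers. We borrow this scheme from the theory of monotone additive statistics; see \cite{Fritz}, \cite{PST}, and \cite[Lemma~2]{Whitmeyer}. The work lies in finding a background that can be cancelled, and this is where excision enters.

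\section{Setup and main results}

Let \(G\) be a countably infinite group with identity \(e\). A \emph{system} is a nonempty compact metrizable space on which \(G\) acts by homeomorphisms. A \emph{subsystem} is a nonempty closed invariant subset, and a \emph{factor map} is a continuous equivariant surjection. Write \(Y\preceq X\) if \(Y\) is a factor of a subsystem of \(X\). This relation is transitive. Products carry the diagonal action. If \(Y\) is a subsystem of \(X\), then \(X/Y\) is the system obtained by collapsing \(Y\) to a fixed point. The space \(\Prob(X)\) of all Borel probability measures on \(X\), with the weak* topology and the induced action, is again a system.

For a finite set \(A\), the group acts on \(A^G\) by \((gx)_{g'}=x_{g'g}\), and the subsystems of \(A^G\) are called \emph{subshifts}. Put \(\Sigma\coloneqq\{0,1\}^G\), and identify \(\Sigma^k\) with \((\{0,1\}^k)^G\). Logarithms are to base \(2\). When \(G\) is amenable, \(h\) denotes topological entropy; we refer to \cite[Chapter~9]{KL} for its basic properties and for the variational principle. If \(X\) is a subshift and \(X_F\coloneqq\{x|_F\colon x\in X\}\), then \(h(X)=\lim_n|F_n|^{-1}\log|X_{F_n}|\) along every F{\o}lner sequence.\footnote{That is, along every sequence of nonempty finite sets with \(|gF_n\mathbin{\triangle}F_n|/|F_n|\to0\) for all \(g\in G\).}

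\begin{assumption}\label{ass:main}
The function \(\Phi\) assigns to each system a value in \([0,+\infty]\) and has the following properties.
\begin{itemize}
\item \emph{Monotonicity.} If \(Y\preceq X\), then \(\Phi(Y)\leq\Phi(X)\).
\item \emph{Additivity.} \(\Phi(X\times Y)=\Phi(X)+\Phi(Y)\).
\item \emph{Continuity.} If \(X\) is the inverse limit of a sequence of factor maps \(X_1\leftarrow X_2\leftarrow\cdots\), then \(\Phi(X)=\sup_n\Phi(X_n)\).
\item \emph{Excision.} \(\Phi(X)=\max\{\Phi(Y),\Phi(X/Y)\}\) for every subsystem \(Y\) of \(X\).
\item \emph{Normalization.} \(\Phi(\Sigma)=1\).
\end{itemize}
\end{assumption}

A subshift \(H\subseteq\Sigma\) is \emph{hereditary} if \(s'\in H\) whenever \(s\in H\) and \(s'\leq s\) coordinatewise. For amenable \(G\), its \emph{density} \(d(H)\) is the maximum of \(\mu\{s\colon s_e=1\}\) over the invariant probability measures \(\mu\) on \(H\). For each finite \(F\), some point of \(H\) has at least \(d(H)|F|\) ones in \(F\), and heredity then gives \(h(H)\geq d(H)\).

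\begin{theorem}\label{thm:dichotomy}
Let \(G\) be amenable. Then \(h\) satisfies \Cref{ass:main}. If \(\Phi\) satisfies \Cref{ass:main}, then \(\Phi\leq h\), and exactly one of the following holds.
\begin{enumerate}
\item[(i)] \(\Phi(X)=h(X)\) for every system \(X\).
\item[(ii)] For every \(\varepsilon>0\), there is a hereditary subshift \(H\) with \(d(H)>1-\varepsilon\) and \(\Phi(H)=0\).
\end{enumerate}
If \(G\) is not amenable, no function satisfies \Cref{ass:main}.
\end{theorem}

Thus an invariant cannot be a small perturbation of entropy. If it gives the wrong value anywhere, it overlooks almost all of the full shift. Any qualitative condition that rules out (ii) yields a uniqueness theorem, and condition (b) below does so without mentioning entropy.

\begin{corollary}\label{cor:uniqueness}
Let \(G\) be amenable, and let \(\Phi\) satisfy \Cref{ass:main}. The following are equivalent.
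\begin{enumerate}
\item[(a)] \(\Phi=h\).
\item[(b)] \(\Phi\) has the \emph{Glasner--Weiss property}: \(\Phi(X)=0\) implies \(\Phi(\Prob(X))=0\).
\item[(c)] \(\Phi\) is positive on every subshift of positive entropy.
\end{enumerate}
\end{corollary}

All six properties also make sense for pairs \((X,f)\) in which \(f\) is a continuous self-map of a nonempty compact metrizable space. A subsystem is then a nonempty closed set \(Y\) with \(f(Y)\subseteq Y\), and \(\Sigma\) is the shift on \(\{0,1\}^{\mathbf Z}\).

\begin{corollary}\label{cor:maps}
On continuous self-maps of compact metrizable spaces, topological entropy is the unique function that satisfies \Cref{ass:main} and has the Glasner--Weiss property.
\end{corollary}

In particular, the power rule \(\Phi(X,f^n)=n\Phi(X,f)\) is a consequence of the axioms. Our last result shows that alternative (ii) does occur, and that the dichotomy depends on excision.

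\begin{proposition}\label{prop:sharp}
Let \(G=\mathbf Z\). There is a function \(\Psi\neq h\) that satisfies \Cref{ass:main}. The average \((h+\Psi)/2\) has the Glasner--Weiss property and every property in \Cref{ass:main} except excision.
\end{proposition}

\section{Proof Intuition}

If \(Y\times Z\preceq X\times Z\) and \(\Phi(Z)\) is finite, then \(\Phi(Y)\leq\Phi(X)\). We never need to know \(\Phi(Z)\), so the background \(Z\) may store as much auxiliary information as a coding requires. We may also waste a bounded number of bits per site, since applying the resulting inequality to \(X^n\) divides the waste by \(n\).

\emph{The upper bound.} With a tiling of \(G\) as background, a subshift of entropy less than \(k\) can be written, tile by tile, in \(k\) bits per site. This gives \Cref{lem:upper}. \Cref{lem:sandwich} shows that every system is close to a zero-dimensional one, which extends the bound to all systems and reduces the opposite inequality to subshifts.

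\emph{Extracting free bits.} Suppose that a subshift \(X\) has entropy greater than \(k\). We would like to read \(k\) unconstrained bits per site from its points. No single code can do this in general, because \(X\) need not factor onto a full shift. We therefore let the code vary from site to site and store the choice of codes in the background. \Cref{lem:hash} shows that suitable codes extract almost all of the entropy.

\emph{Gaps in the supply.} The extracted bits need not be evenly spread. There are subshifts of positive entropy in which any finitely many points vanish together on arbitrarily large regions. This is the source of the invariant in \Cref{prop:sharp}. In \Cref{lem:background}, we mark those sites around which the supply is adequate at every scale, and we show that the marks can have positive density. Within any prescribed distance of the marks, \(X\) and one extra bit per site then produce \(k\) free bits per site.

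\emph{Excision closes the gaps.} Collapse the unmarked configurations of the background to a point, call the result \(\widehat R\), and consider \(\Sigma^k\times\widehat R\). The part lying over the collapsed point has value \(k\), while the whole has value \(k+\Phi(\widehat R)\). If \(\Phi(\widehat R)>0\), excision says that collapsing this part loses nothing. By continuity, the entire value is then accounted for by what is visible within bounded distance of the marks (\Cref{lem:excision}). That is precisely what \(X\) can produce, so cancelling \(\widehat R\) gives \(\Phi(X)\geq k-1\). If instead \(\Phi(\widehat R)=0\), then \(\Phi\) vanishes on the hereditary subshift formed by the marks, and superposing independent copies of it leads to alternative (ii).

\section{Proof of the dichotomy}

Until the last paragraph of this section, \(G\) is amenable and \(\Phi\) satisfies \Cref{ass:main}. Every subshift embeds in some \(\Sigma^k\), so \(\Phi\) is finite on subshifts and their factors.

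A \emph{tiling} is a partition of \(G\) into \emph{tiles} \(Sc\), where the \emph{shape} \(S\) belongs to a finite list of finite sets containing \(e\), and \(c\) is the \emph{center}. We view a tiling as a point of a full shift by writing the shape of each tile at its center and \(0\) elsewhere. We quote the following theorem of Downarowicz, Huczek, and Zhang \cite[Theorem~5.2]{DHZ}.

\begin{lemma}\label{lem:tilings}
There are tilings \(\mathcal T_1,\mathcal T_2,\ldots\) of \(G\) with the following properties. Each tile of \(\mathcal T_{i+1}\) is a union of tiles of \(\mathcal T_i\). Any choice of one shape from each \(\mathcal T_i\) is a F{\o}lner sequence. The orbit closure \(Z_i\) of \(\mathcal T_i\) has zero entropy.
\end{lemma}

We refer to the shapes of \(\mathcal T_i\) as the shapes of \emph{level} \(i\). Each point of \(Z_i\) is a tiling by these shapes. A limit that holds along all F{\o}lner sequences holds uniformly over the shapes of level \(i\) as \(i\to\infty\); for example, their least cardinality tends to infinity. We identify patterns on a tile \(Sc\) with patterns on \(S\) through \(g\mapsto gc\). A rule given for each shape and applied tile by tile then defines a continuous equivariant map of the configuration and the tiling.

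\begin{lemma}\label{lem:upper}
If \(X\) is zero-dimensional, then \(\Phi(X)\leq h(X)\).
\end{lemma}

\begin{proof}[Proof of \Cref{lem:upper}]
Let \(X\) be a subshift, and let \(k\) be the least integer greater than \(h(X)\). For large \(i\), every shape \(S\) of level \(i\) satisfies \(|X_S|\leq2^{k|S|}\), so there is an injection \(X_S\to(\{0,1\}^k)^S\). Applying these injections tile by tile embeds \(X\times Z_i\) in \(\Sigma^k\times Z_i\). Hence \(\Phi(X)+\Phi(Z_i)\leq k+\Phi(Z_i)\), and so \(\Phi(X)\leq h(X)+1\). The same inequality for \(X^n\) reads \(n\Phi(X)\leq nh(X)+1\), which proves the lemma for subshifts. A zero-dimensional system is an inverse limit of subshifts, so the general case follows by continuity.
\end{proof}

The next lemma is a relative of the theorems on zero-dimensional principal extensions \cite{BD,Huczek}. We need a comparison in both directions, and we obtain it from the colored covers of Kolmogorov and Ostrand \cite{Ostrand}.

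\begin{lemma}\label{lem:sandwich}
For every system \(X\) and every \(\varepsilon>0\), there are zero-dimensional systems \(Y\) and \(E\) such that \(h(E)\leq\varepsilon\) and \(X\preceq Y\preceq X\times E\).
\end{lemma}

\begin{proof}[Proof of \Cref{lem:sandwich}]
For a shape \(S\) and \(j\in\{0,\ldots,|S|\}\), the \emph{cubes of color \(j\)} in \(\mathbf R^S\) are the sets
\[
\prod_{g\in S}\left[z_g+\frac{j}{|S|+1},\ z_g+\frac{j+|S|}{|S|+1}\right],
\qquad z\in\mathbf Z^S.
\]
Cubes of one color are disjoint and have sides shorter than \(1\). A vector avoids all cubes of color \(j\) only if one of its coordinates lies in \(\bigl(\frac{j-1}{|S|+1},\frac{j}{|S|+1}\bigr)+\mathbf Z\). Each of the \(|S|\) coordinates excludes at most one of the \(|S|+1\) colors, so every vector lies in some cube.

Choose continuous functions \(u_n\colon X\to\mathbf R\), \(n\geq1\), such that any distinct \(x,x'\) satisfy \(|u_n(x)-u_n(x')|>1\) for some \(n\). For each \(n\), choose a level \(i\) whose shapes satisfy \(\log(|S|+1)\leq\varepsilon2^{-n}|S|\). Let \(E_n\) be the subshift of all tilings in \(Z_i\) with an arbitrary color written at the center of each tile. If \(D\) is the union of the shapes, the tiles centered in a finite set \(F\) are disjoint subsets of \(DF\). Therefore
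\[
|(E_n)_F|\leq|(Z_i)_F|\,2^{\varepsilon2^{-n}|DF|},
\]
and \(h(E_n)\leq\varepsilon2^{-n}\). The product \(E\coloneqq\prod_nE_n\) is zero-dimensional, and \(h(E)\leq\varepsilon\).

Let \(J\) consist of the points \((x,(\tau_n)_n)\in X\times E\) such that, for every \(n\) and every tile \(Sc\) of \(\tau_n\), the vector \((u_n(gcx))_{g\in S}\) lies in a cube having the color of that tile. Then \(J\) is a subsystem, and it projects onto \(X\). The cube in question is unique, depends continuously on the point of \(J\), and ranges over a finite set for each \(n\). Writing it at the center of its tile and forgetting \(x\) therefore defines a factor map from \(J\) onto a subsystem \(Y\) of a countable product of subshifts. Thus \(Y\) is zero-dimensional and \(Y\preceq X\times E\).

Suppose that two points of \(J\), with first coordinates \(x\) and \(x'\), have the same image in \(Y\). Looking at the tiles containing \(e\), we find \(|u_n(x)-u_n(x')|<1\) for all \(n\), so \(x=x'\). Hence the projection \(J\to X\) descends to a factor map \(Y\to X\).
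\end{proof}

We turn to the lower bound. The following lemma plays the part that the Sauer--Shelah and Karpovsky--Milman lemmas play in the theory of combinatorial independence (see \cite{KM} and \cite[Chapter~12]{KL}). Its proof combines two standard devices, dyadic pigeonholing and random hashing. By convention, \(\{0,1\}^0\) is a singleton.

\begin{lemma}\label{lem:hash}
Let \(A_1,\ldots,A_N\) be sets with \(|A_j|\leq2^{\ell_j}\), where the \(\ell_j\) are positive integers, and let \(V\subseteq\prod_jA_j\) be nonempty. There are integers \(0\leq w_j\leq\ell_j\) and maps \(\varphi_j\colon A_j\to\{0,1\}^{w_j}\) such that \(\varphi_1\times\cdots\times\varphi_N\) maps \(V\) onto \(\prod_j\{0,1\}^{w_j}\) and
\[
\sum_{j=1}^Nw_j\geq\log|V|-\sum_{j=1}^N\log(32\ell_j^2).
\]
\end{lemma}

\begin{proof}[Proof of \Cref{lem:hash}]
We use induction on \(N\), the case \(N=0\) being trivial. Put \(\ell\coloneqq\ell_N\). For a prefix \(v\in\prod_{j<N}A_j\), let \(V_v\coloneqq\{a\in A_N\colon(v,a)\in V\}\). Sort the prefixes with \(V_v\neq\varnothing\) by the value of \(\lfloor\log|V_v|\rfloor\). There are at most \(\ell+1\leq2\ell\) classes, so some class \(U\), with value \(r\), accounts for at least \(|V|/(2\ell)\) elements of \(V\). Since \(2^r\leq|V_v|<2^{r+1}\) for \(v\in U\), we have \(|U|\geq|V|/(4\ell2^r)\).

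Set \(w\coloneqq\max\{0,\lfloor r-\log(2\ell)\rfloor\}\), so that \(w\leq\ell\) and \(2^w\geq2^r/(4\ell)\). Choose \(\varphi\colon A_N\to\{0,1\}^w\) uniformly at random, and fix \(v\in U\). If \(w=0\), then \(\varphi\) maps \(V_v\) onto \(\{0,1\}^w\). If \(w>0\), then \(2^{r-w}\geq2\ell\), and the probability that it fails to do so is at most
\[
2^w(1-2^{-w})^{2^r}\leq2^\ell\exp(-2\ell)\leq\tfrac12.
\]
Consequently, there is a map \(\varphi_N\) for which \(U'\coloneqq\{v\in U\colon\varphi_N(V_v)=\{0,1\}^w\}\) contains at least half of \(U\). With \(w_N\coloneqq w\), this gives
\[
w_N+\log|U'|\geq\log|V|-\log(32\ell^2).
\]
The induction hypothesis, applied to \(U'\), supplies \(\varphi_1,\ldots,\varphi_{N-1}\) and the required estimate. Any target is attained by choosing first a prefix \(v\in U'\) and then a letter in \(V_v\).
\end{proof}

A \emph{marked subshift} is a subshift \(R\subseteq B^G\times\Sigma\), with \(B\) finite, such that \((b,s')\in R\) whenever \((b,s)\in R\) and \(s'\leq s\). The \emph{marks} of \((b,s)\) are the elements of \(\supp s\coloneqq\{g\colon s_g=1\}\). Let \(H(R)\) be the projection of \(R\) to \(\Sigma\), a hereditary subshift. Let \(\widehat R\) be the system obtained from \(R\) by collapsing the subsystem \(\{s=0\}\). For a finite set \(K\ni e\), let \(R_K\) be the factor of \(R\) obtained by replacing \(b_g\) with a blank symbol at every \(g\notin K\supp s\). The maps onto \(H(R)\) and \(R_K\) are constant on \(\{s=0\}\), so
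\begin{equation}\label{eq:marked}
H(R)\preceq\widehat R\preceq R
\qquad\text{and}\qquad
R_K\preceq\widehat R.
\end{equation}
We regard \(\Sigma^k\times R\) as a marked subshift with \(\{0,1\}^k\times B\) in place of \(B\).

\begin{lemma}\label{lem:excision}
If \(R\) is a marked subshift with \(\Phi(\widehat R)>0\), then for every \(k\geq1\),
\[
\sup_K\Phi\bigl((\Sigma^k\times R)_K\bigr)=k+\Phi(\widehat R).
\]
\end{lemma}

\begin{proof}[Proof of \Cref{lem:excision}]
Write \(P\coloneqq\Sigma^k\times R\), and let \(*\) be the collapsed point of \(\widehat R\). Collapsing the subsystem \(\Sigma^k\times\{*\}\) of \(\Sigma^k\times\widehat R\) produces \(\widehat P\). Additivity and excision give
\[
k+\Phi(\widehat R)=\max\{k,\Phi(\widehat P)\}.
\]
The left side exceeds \(k\), so it equals \(\Phi(\widehat P)\).

Let finite sets \(K_n\ni e\) increase to \(G\). By compactness, \(P\) maps onto the inverse limit of the systems \(P_{K_n}\). Points with the same image have the same marks. All unmarked points have one image, and a point with a mark is determined by its image because \(\bigcup_nK_n\supp s=G\). The inverse limit is therefore \(\widehat P\). Continuity and \eqref{eq:marked} now give \(\Phi(\widehat P)=\sup_K\Phi(P_K)\).
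\end{proof}

It remains to build the background. The statement involves only the systems, and not \(\Phi\).

\begin{lemma}\label{lem:background}
Let \(X\) be a subshift, and let \(k\) be an integer with \(1\leq k<h(X)\). There is a marked subshift \(R\) with \(d(H(R))>0\) such that, for every finite \(K\ni e\), there is a level \(i\) with
\[
(\Sigma^k\times R)_K\preceq X\times\widehat R\times\Sigma\times Z_i.
\]
\end{lemma}

\begin{proof}[Proof of \Cref{lem:background}]
Let \(X\subseteq A^G\), where \(|A|\leq2^q\) for a positive integer \(q\). Fix \(t\) and \(t'\) with \(k<t<t'<h(X)\). Choose a level \(m\) all of whose shapes satisfy
\begin{equation}\label{eq:loss}
\log(32q^2|S|^2)\leq(t'-t)|S|.
\end{equation}
A \emph{test of width \(w\)} is a map \(X\to\{0,1\}^w\) of the form \(x\mapsto\varphi(x|_S)\), where \(S\) is a shape of level \(m\) and \(0\leq w\leq q|S|\). Let \(B\) be the finite set of tests. Write \(w(\beta)\) for the width of \(\beta\in B\), and let \(L\) be the largest width.

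Given \(b\in B^G\), the \emph{readout} of \(x\in X\) is
\[
\bigl(b_g(gx)\bigr)_{g\in G}\in\prod_{g\in G}\{0,1\}^{w(b_g)}.
\]
Shifting both \(x\) and \(b\) shifts the readout. Call \(b\) \emph{free} if every element of this product is a readout. By compactness, \(b\) is free exactly when the readout can be prescribed on each finite subset of \(G\). Hence the free configurations form a subshift \(W\); it is nonempty because tests of width zero are allowed.

Call a finite set \(T\) \emph{rich} for \(b\) if \(\sum_{g\in T}w(b_g)\geq k|T|\). Say that a tiling \emph{suits} \((b,s)\in W\times\Sigma\) if each of its tiles that contains a mark is rich for \(b\). This is a closed invariant condition on \(b\), \(s\), and the tiling, and it survives the deletion of marks. Since each \(Z_i\) is compact, the sets
\[
R^{(n)}\coloneqq\{(b,s)\in W\times\Sigma\colon\text{for each }i\leq n,\text{ some }\tau\in Z_i\text{ suits }(b,s)\}
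\]
form a decreasing sequence of marked subshifts. Put \(R\coloneqq\bigcap_nR^{(n)}\).

\begin{claim}
The density of \(H(R)\) is at least \((t-k)/L\).
\end{claim}

\begin{proof}
Let \(F_n\) be a tile of \(\mathcal T_n\). These tiles form a F{\o}lner sequence, so \(\log|X_{F_n}|\geq t'|F_n|\) for all large \(n\geq m\). Fix such an \(n\), and write \(F_n\) as a disjoint union of tiles \(S_jc_j\) of \(\mathcal T_m\). Apply \Cref{lem:hash} to \(X_{F_n}\subseteq\prod_jA^{S_j}\), with \(\ell_j=q|S_j|\). Place the \(j\)th resulting test at \(c_j\), and place a test of width zero at every other site. This defines a free configuration \(b\), and \eqref{eq:loss} gives
\[
\sum_{g\in F_n}w(b_g)\geq t|F_n|.
\]

Mark a site \(g\) if it belongs to \(F_n\) and, for every \(i\leq n\), the tile of \(\mathcal T_i\) containing it is rich. Let \(s\) be the indicator of the marks. Then \(\mathcal T_i\) suits \((b,s)\) for each \(i\leq n\), so \((b,s)\in R^{(n)}\). The unmarked part of \(F_n\) is the union of the tiles of \(\mathcal T_1,\ldots,\mathcal T_n\) that lie in \(F_n\) and are not rich. Any two such tiles are nested or disjoint, so the maximal ones partition the unmarked part. Its total width is thus at most \(k|F_n|\), and
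\[
t|F_n|\leq k|F_n|+L\,|\supp s|.
\]

The measure \(\mu_n\coloneqq|F_n|^{-1}\sum_{g\in F_n}\delta_{g(b,s)}\) is carried by \(R^{(n)}\) and gives mass at least \((t-k)/L\) to the clopen set of points marked at \(e\). Any weak* limit point of \((\mu_n)\) is invariant, is carried by \(R\), and satisfies the same bound. Its projection to \(H(R)\) proves the claim.
\end{proof}

Now fix \(K\). For a finite set \(T\), put \(\partial T\coloneqq\{g\in T\colon K^{-1}g\not\subseteq T\}\), and note that \(\partial(Sc)=(\partial S)c\). By the F{\o}lner property, there is a level \(i\) all of whose shapes satisfy \(k|\partial S|\leq|S|\). Let \(K'\) be a finite set containing \(K\) and \(SS^{-1}\) for each of these shapes. Every tile of level \(i\) that contains a mark lies in \(K'\supp s\). A point of \(R_{K'}\) therefore displays \(b\) on all such tiles, and we may define the subsystem
\[
J\coloneqq\{(x,\rho,y,\tau)\in X\times R_{K'}\times\Sigma\times Z_i\colon\tau\text{ suits }\rho\}.
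\]

From a point of \(J\) we construct \(a\in\Sigma^k\) tile by tile, using a fixed ordering of each shape. If a tile \(T\) of \(\tau\) contains a mark, then it is rich, so the readout of \(x\) on \(T\) has at least \(k|T|\) bits. We fill \(a|_T\) with the first \(k|T|\) of them. If \(T\) contains no mark, we fill \(a|_{\partial T}\) with the first \(k|\partial T|\) bits of \(y|_T\), and we set \(a=0\) on the rest of \(T\). Blanking both \(a\) and \(\rho\) outside \(K\supp s\) yields a continuous equivariant map
\[
J\longrightarrow(\Sigma^k\times R)_K.
\]

This map is onto. Given \((a',b,s)\in\Sigma^k\times R\), let \(\rho\) be the image of \((b,s)\) in \(R_{K'}\), and choose \(\tau\in Z_i\) that suits it. Because \(b\) is free, some \(x\in X\) makes \(a\) agree with \(a'\) on all tiles that contain a mark. Some \(y\in\Sigma\) makes them agree on \(\partial T\) for all other tiles \(T\). If \(g\in K\supp s\) lies in a tile \(T\) without marks, then \(K^{-1}g\) contains a mark, so \(g\in\partial T\). Thus \(a=a'\) throughout \(K\supp s\), as required. Since \(R_{K'}\preceq\widehat R\) by \eqref{eq:marked}, the lemma follows.
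\end{proof}

\begin{proof}[Proof of \Cref{thm:dichotomy}]
Monotonicity, additivity, continuity, and normalization are standard properties of \(h\). For excision, an ergodic measure on \(X\) gives a subsystem \(Y\) mass \(1\) or \(0\), and in the second case the map \(X\to X/Y\) is a measure-theoretic isomorphism. The variational principle gives \(h(X)\leq\max\{h(Y),h(X/Y)\}\), and monotonicity gives the reverse inequality.

Let \(X\) be any system, and take \(Y\) and \(E\) from \Cref{lem:sandwich}. By \Cref{lem:upper},
\[
\Phi(X)\leq\Phi(Y)\leq h(Y)\leq h(X)+\varepsilon.
\]
Hence \(\Phi\leq h\). In particular, \(\Phi(Z_i)=0\) for all \(i\). Alternatives (i) and (ii) exclude each other because \(h(H)\geq d(H)\).

Consider first the case in which \(\Phi(H)=0\) for some hereditary subshift \(H\) with \(d(H)>0\). The coordinatewise maximum maps \(H^n\) onto a hereditary subshift \(H_n\), and \(\Phi(H_n)\leq n\Phi(H)=0\). Product measures show that \(d(H_n)\geq1-(1-d(H))^n\). So (ii) holds.

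In the remaining case, \(\Phi\) is positive on every hereditary subshift of positive density. Let \(X\) be a subshift, let \(k\) be an integer with \(1\leq k<h(X)\), and take \(R\) from \Cref{lem:background}. By \eqref{eq:marked}, \(0<\Phi(\widehat R)<+\infty\). \Cref{lem:excision,lem:background} then give
\[
k+\Phi(\widehat R)=\sup_K\Phi\bigl((\Sigma^k\times R)_K\bigr)\leq\Phi(X)+\Phi(\widehat R)+1.
\]
Thus \(\Phi(X)\geq k-1\). It follows that \(\Phi(X)\geq h(X)-2\) for every subshift \(X\), the inequality being trivial when \(h(X)\leq1\). Applying it to \(X^n\) and dividing by \(n\) shows that \(\Phi=h\) on subshifts. By continuity, \(\Phi=h\) on zero-dimensional systems. For an arbitrary \(X\), with \(Y\) and \(E\) as in \Cref{lem:sandwich},
\[
h(X)\leq h(Y)=\Phi(Y)\leq\Phi(X)+\Phi(E)\leq\Phi(X)+\varepsilon.
\]
So (i) holds.

Finally, let \(G\) be nonamenable. Ornstein and Weiss \cite{OW} observed that \(\Sigma^2\) is a factor of \(\Sigma\) over the free group of rank two. With a background, the same doubling works over \(G\). By Tarski's theorem \cite[Section~4.9]{CSC}, there are a finite set \(K\) and an injection \(G\times\{1,2\}\to G\) that sends each \((g,j)\) into \(Kg\). Hence
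\[
W\coloneqq\{b\in(K\times K)^G\colon(g,j)\mapsto b_g^{\,j}g\text{ is injective}\}
\]
is nonempty, and it is a subshift. Define \(a_g\coloneqq(y_{b_g^1g},y_{b_g^2g})\). Then \((y,b)\mapsto(a,b)\) is a factor map from \(\Sigma\times W\) onto \(\Sigma^2\times W\). A function satisfying \Cref{ass:main} would be finite on \(W\) and would obey \(2+\Phi(W)\leq1+\Phi(W)\), which is impossible.
\end{proof}

\section{Induced systems, noninvertible maps, and sharpness}

\begin{proof}[Proof of \Cref{cor:uniqueness}]
The equivalence of (a) and (c) is immediate from \Cref{thm:dichotomy}. That (a) implies (b) is the theorem of Glasner and Weiss \cite{GW} that \(h(X)=0\) implies \(h(\Prob(X))=0\); see \cite[Section~5.5]{GRL} and \cite{SZ} for amenable groups.

Suppose that (a) fails. By \Cref{thm:dichotomy}, there is a hereditary subshift \(H\) with \(\Phi(H)=0\) that carries an invariant measure \(\mu\) with \(d\coloneqq\mu\{s_e=1\}>0\). The map \(\nu\mapsto(\nu\{s_g=1\})_{g\in G}\) from \(\Prob(H)\) to \([0,1]^G\) is continuous and equivariant. For \(y\in\Sigma\), the image of \(\mu\) under coordinatewise multiplication by \(y\) belongs to \(\Prob(H)\) and is sent to \(dy\). The range of the map therefore contains \(\{0,d\}^G\), so \(\Sigma\preceq\Prob(H)\). Hence \(\Phi(\Prob(H))\geq1\), and (b) fails.
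\end{proof}

\begin{proof}[Proof of \Cref{cor:maps}]
Every pair \((X,f)\) lies between two surjective ones of the same entropy. The smaller is \(X^-\coloneqq\bigcap_nf^n(X)\). The larger, \(X^+\), is the one-point compactification of \(X\times\{0,1,2,\ldots\}\), with the map that fixes infinity, sends \((x,0)\) to \((f(x),0)\), and sends \((x,n)\) to \((x,n-1)\) for \(n\geq1\). The three systems have the same ergodic measures, apart from the point mass at infinity, so their entropies agree. The \emph{natural extension} of a surjective system is the inverse limit of copies of it, with the dynamics as bonding map. It is invertible.

Let \(\Phi\) have the six properties. \Cref{cor:uniqueness} with \(G=\mathbf Z\) shows that \(\Phi=h\) on homeomorphisms. By continuity, neither \(\Phi\) nor \(h\) changes on passing to a natural extension, so \(\Phi=h\) on surjective maps. In general,
\[
h(X)=\Phi(X^-)\leq\Phi(X)\leq\Phi(X^+)=h(X).
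\]

Conversely, \(h\) satisfies \Cref{ass:main} for the reasons given in the invertible case. If \(h(X)=0\), then the natural extension \(Z\) of \(X^+\) has zero entropy, and \(\Prob(X)\preceq\Prob(Z)\). The Glasner--Weiss theorem for \(Z\) gives \(h(\Prob(X))=0\).
\end{proof}

\begin{proof}[Proof of \Cref{prop:sharp}]
Let \(\Omega\) be the universal minimal \(\mathbf Z\)-flow; see \cite{Auslander}. It is a zero-dimensional compact Hausdorff space, and it factors onto every minimal flow. Moreover, every continuous equivariant map \(\Omega\to Y\) lifts through every factor map \(X\to Y\).

We first choose a measure on \(\Omega\). A theorem of Furstenberg and Weiss \cite[Theorem~1]{FW} states that a transitive metrizable extension of an infinite minimal system can be embedded in a minimal almost one-to-one extension of that system, by an equivariant Borel injection defined on a set of full measure for every invariant measure. Apply it to the product of \(\Sigma\) with the rotation by an irrational \(\alpha\). We obtain a minimal almost one-to-one extension \(X_\alpha\) of the rotation, with an invariant measure that has fair coin tossing as a factor. Let \(\alpha\) range over an uncountable set that, together with \(1\), is rationally independent. The product of the rotations is minimal, and the points that are alone in their fibers over it are dense in \(\prod_\alpha X_\alpha\). So this product is minimal, and it is a factor of \(\Omega\). Lift the product measure to an invariant Radon measure \(\nu\) on \(\Omega\). Then \((\Omega,\nu)\) has uncountably many two-set partitions \(Q_\alpha\) that generate mutually independent fair coin-tossing processes.

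Let \(\mathcal A\) range over the countably generated invariant \(\sigma\)-algebras of Borel subsets of \(\Omega\). For a continuous equivariant map \(\pi\colon\Omega\to X\), let \(h_\nu(\pi\mid\mathcal A)\) be the Kolmogorov--Sinai entropy of the factor \(\sigma(\pi)\), conditional on \(\mathcal A\). Define
\[
\Psi_{\mathcal A}(X)\coloneqq\sup_\pi h_\nu(\pi\mid\mathcal A)
\qquad\text{and}\qquad
\Psi(X)\coloneqq\inf_{\mathcal A}\Psi_{\mathcal A}(X).
\]
Enlarging \(\mathcal A\) can only decrease \(\Psi_{\mathcal A}\), and countable joins are allowed. Hence, for any countable family of systems, a single \(\mathcal A\) attains all the infima, and so does every larger one.

Each \(\Psi_{\mathcal A}\) is monotone, by the lifting property. It is continuous, because conditional entropy is continuous along increasing sequences of factors. It satisfies excision: the minimal set \(\pi(\Omega)\) either lies in the subsystem \(Y\), or misses \(Y\) and embeds in \(X/Y\). Each instance of these three properties involves countably many systems, so \(\Psi\) inherits them.

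For additivity, let \(\mathcal A\) attain the infima for \(X\), \(Y\), and \(X\times Y\). For a map \(\pi=(\pi_1,\pi_2)\) into \(X\times Y\), the chain rule gives
\[
h_\nu(\pi\mid\mathcal A)=h_\nu(\pi_1\mid\mathcal A)+h_\nu(\pi_2\mid\mathcal A\vee\sigma(\pi_1)).
\]
Whatever \(\pi_1\) is, the supremum of the last term over \(\pi_2\) equals \(\Psi(Y)\). Taking the supremum over \(\pi_1\) then yields \(\Psi(X\times Y)=\Psi(X)+\Psi(Y)\).

For normalization, \(\Psi(\Sigma)\leq1\) is clear. Fix \(\mathcal A\) and a countable algebra that generates it. The conditional probabilities of the members of this algebra, given all the coin-tossing processes, depend on only countably many indices \(\alpha\). For any other index, the process generated by \(Q_\alpha\) is independent of \(\mathcal A\), so it has conditional entropy \(1\). By regularity of \(\nu\), the partition \(Q_\alpha\) can be approximated in measure by clopen two-set partitions. These define maps \(\Omega\to\Sigma\) whose conditional entropies tend to \(1\). Thus \(\Psi(\Sigma)=1\).

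To see that \(\Psi\neq h\), consider the square-free subshift \(H\) of \cite{Sarnak}. It consists of the binary sequences whose support misses a residue class modulo \(p^2\) for every prime \(p\). It is hereditary and contains the indicator of the square-free integers, so it has positive density and positive entropy. By the Chinese remainder theorem, each of its points has arbitrarily long runs of zeros. Its only minimal subsystem is therefore \(\{0\}\), every continuous equivariant map \(\Omega\to H\) is constant, and \(\Psi(H)=0\).

The average \((h+\Psi)/2\) is monotone, additive, continuous, and normalized. Since \(\Psi\leq h\) by \Cref{thm:dichotomy}, it vanishes exactly where \(h\) does, so it has the Glasner--Weiss property. It differs from \(h\) on \(H\), so by \Cref{cor:uniqueness} it does not satisfy excision.
\end{proof}

\end{document}
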